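\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A link group for signed digraphs.\\Markov moves and the virtualization conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi showed that the Jones polynomial of an oriented link can be calculated
from an abstract 2-in, 2-out digraph, given with a circuit partition and a sign
at each vertex. We associate a group with a peripheral system to such a
structure, provided that every vertex joins two different Seifert circles. The
group does not depend on which arc of a crossing passes over the other, so
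unlike the usual group of a virtual link it is unaffected by virtualization. Up
to free factors that are free groups, it is invariant under three abstract
Markov moves, and for a classical closed braid it is the link group. We deduce
that two closed braids are isotopic if and only if their signed digraphs are
related by these moves, with no planarity required of the intermediate digraphs.
In particular, the virtualization conjecture of Fenn, Kauffman and Manturov
holds for equivalences made of virtual braid relations, virtualizations,
conjugations and real stabilizations. The unrestricted conjecture is not proved
here.
\end{abstract}

\section{Introduction}

A diagram of an oriented classical or virtual link \cite{Kv} has an underlying
2-in, 2-out digraph, with one vertex for each classical crossing. The link
components partition the edges into directed circuits, and each vertex carries
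the sign of its crossing. We call these data the \textit{abstract diagram}. They
do not record a drawing on any surface, or the distinction between overpasses
and underpasses. Extending his work with Zulli \cite{TZ}, Traldi \cite{T}
described the Kauffman bracket and the Jones polynomial in terms of the abstract
diagram, and he asked how this structure is related to other notions of knot
theory.

\bigskip

In a Gauss diagram, the information that has been discarded is the direction of
each arrow. Reversing an arrow while keeping its sign is called
\textit{virtualization}, or a \textit{Z-move}. The \textit{virtualization
conjecture} of Fenn, Kauffman and Manturov (\cite{FKM}; see also \cite{Ch, IM})
asserts that two classical links are isotopic if their diagrams are related by
generalized Reidemeister moves and virtualizations. If it is true, then passing
to abstract diagrams loses nothing about classical links.

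\bigskip

Without virtualizations the assertion is a theorem, proved in \cite{GPV} by
means of the link group and its peripheral system; see \cite{Ku} for a geometric
generalization. That proof fails as soon as one virtualization is allowed,
because virtualizing a crossing of the trefoil produces a virtual knot with
infinite cyclic group \cite{Kv}. Chrisman \cite{Ch} showed that no nonconstant
finite type invariant in the sense of \cite{GPV} survives virtualization either.
The evidence for the conjecture comes from invariants that do survive, such as
the Jones polynomial and Khovanov homology \cite{Ma}. These do not classify
classical links.

\bigskip

In this paper we construct a version of the link group that depends only on the
abstract diagram and a labeling of its Seifert circles. We study it under three
\textit{Markov moves}: the first Reidemeister move, and the braid-like second
and third moves applied to arcs of distinct Seifert circles. (Braid-like moves
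on plane diagrams were studied in \cite{AF}.) The main result, Theorem
\ref{main}, is the following.

\begin{quote}
\textit{Two classical closed braids are isotopic as oriented links if and only
if their abstract diagrams are related by Markov moves.}
\end{quote}

\noindent The intermediate diagrams need not be planar. When the moves are
carried out on virtual link diagrams, any number of virtualizations may be
inserted between consecutive moves. As every link is a closed braid, the set of
oriented link types is embedded in the set of abstract diagrams modulo Markov
moves. In particular, these moves cannot turn a knot into an inequivalent
mutant, although mutant diagrams have the same interlacement graph \cite{CL}.

\bigskip

The proof has three steps. In Sections 2 and 3 we attach a list of generators to
each edge, one generator for each available label, and we let a crossing between
the circles labeled $u$ and $v$ change only the $v^{th}$ generator on $u$ and
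the $u^{th}$ generator on $v$. In Section 5 we show that along any chain of
distinct circles, a change of variables turns this rule into Artin's action of
the braid group. Finally, chains of three circles give invariance under the
third Markov move (Section 6), and the chain of all the circles of a closed
braid gives the classical link group (Section 7).

\bigskip

Several ingredients have earlier sources. The description of a virtual diagram
by Seifert circles and signed chords is close to the ribbon graph of Chmutov and
Voltz \cite{CV}. Our crossing rule was found by thickening the complete graph on
the labels to a surface, puncturing it at the vertices, and letting a crossing
act as a half-twist along an edge. Braid relations among twists indexed by a
graph are familiar from the work of Sergiescu \cite{Se} and Perron and Vannier
\cite{PV}, and generators indexed by pairs of positions occur in the study of
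virtual braids \cite{BB}. The change of variables is similar in spirit to the
guitar map of \cite{LV}. We use Joyce's augmented quandles \cite{J} to keep
track of longitudes, and we finish, as in \cite{GPV}, with Waldhausen's theorem.

\bigskip

The result falls short of the virtualization conjecture. We do not treat second
Reidemeister moves on oppositely directed arcs, or braid-like moves in which two
of the arcs lie on the same Seifert circle. Section 8 shows that this is a real
restriction.

\section{Seifert circles and abstract diagrams}

\begin{definition}
An \emph{abstract diagram} consists of finitely many oriented circles, together
with finitely many undirected \emph{chords} whose ends are distinct points of
the circles. Each chord has a sign $\pm1$. The diagram is \emph{proper} if every
chord joins two different circles.
\end{definition}

Abstract diagrams are considered up to isomorphism. The chord ends cut the
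circles into \textit{edges}; a circle with no chord end is a single edge. A
\textit{component} is a closed path that follows an edge to a chord end, jumps
to the other end of that chord, follows the edge that begins there, and so on. A
circle with no chord end is also a component.

\bigskip

Contracting the chords gives a 2-in, 2-out digraph with signed vertices,
possibly with free loops. There are just two directed transitions at each
vertex; the circles use one, and the components use the other. Hence the circles
and the components determine each other, and an abstract diagram is the same
thing as the signed digraph with circuit partition considered in \cite{T}. For a
classical or virtual link diagram, the circles are the Seifert circles and the
chords are the classical crossings. Virtual Reidemeister moves (including the
mixed move) and virtualizations do not change the abstract diagram.

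\bigskip

Suppose $I$, $J$ and $K$ are disjoint intervals on the circles. A word in the
symbols $(IJ)^{\pm1}$ and $(JK)^{\pm1}$ describes a configuration with one chord
for each letter. The chord joins the two intervals named, its sign is the
exponent, the chord ends occur on each interval in the order of the letters, and
the intervals contain no other chord ends.

\begin{definition}
A \emph{Markov move} on a proper abstract diagram is one of the following, or
its inverse.

$\Omega.1$. Adjoin a new circle, and one chord of either sign joining it to an
old circle.

$\Omega.2$. If $I$ and $J$ lie on two different circles, replace the empty word
with $(IJ)^{\varepsilon}(IJ)^{-\varepsilon}$, where $\varepsilon=\pm1$.

$\Omega.3$. If $I$, $J$ and $K$ lie on three different circles, replace
$(IJ)(JK)(IJ)$ with $(JK)(IJ)(JK)$.
\end{definition}

Markov moves preserve properness, and each induces a bijection of components.
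Note that an $\Omega.2$ move may join any two places on any two circles.

\bigskip

A word $\beta$ in the generators $\sigma_{1}^{\pm1},...,\sigma_{n-1}^{\pm1}$ of
the braid group has a closure $\hat{\beta}$. Its abstract diagram $D_{\beta}$ is
proper: it has $n$ circles, and each letter $\sigma_{s}^{\varepsilon}$ gives a
chord of sign $\varepsilon$ between the $s^{th}$ and $(s+1)^{st}$ circles.

\begin{proposition}
\label{easy}If $\hat{\beta}$ and $\hat{\beta}^{\prime}$ are isotopic oriented
links then $D_{\beta}$ and $D_{\beta^{\prime}}$ are related by Markov moves.
\end{proposition}

\begin{proof}
By Markov's theorem \cite[Chapter 2]{Bi}, $\beta$ and $\beta^{\prime}$ are
related by cyclic permutations, commutations of distant generators, free
cancellations, the relations
$\sigma_{s}\sigma_{s+1}\sigma_{s}=\sigma_{s+1}\sigma_{s}\sigma_{s+1}$,
stabilizations, and the inverses of these operations. The first two do not
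change $D_{\beta}$. The other three are instances of $\Omega.2$, $\Omega.3$ and
$\Omega.1$, respectively.
\end{proof}

\section{A group for labeled diagrams}

Fix a positive integer $N$. A \textit{labeled diagram} is a proper abstract
diagram whose circles carry distinct labels from $\{1,...,N\}$. Some labels may
be unused. To each edge $e$ we attach generators $g_{1}(e),...,g_{N}(e)$, and
for $1\leq k\leq N+1$ we write
\[
p_{k}(e)=g_{1}(e)\cdots g_{k-1}(e),\qquad
m_{k}(e)=g_{k}(e)\cdots g_{N}(e)\,g_{1}(e)\cdots g_{k-1}(e).
\]
Then $m_{k}(e)=p_{k}(e)^{-1}m_{1}(e)p_{k}(e)$. For elements $x,y$ of a group let
\[
\sigma(x,y)=(xyx^{-1},x),\qquad\text{so that}\qquad
\sigma^{-1}(x,y)=(y,y^{-1}xy).
\]

Consider a chord of sign $\varepsilon$ between circles labeled $u<v$. Let $e$
and $e^{\prime}$ be the edges of circle $u$ that end and begin at the chord, and
let $f$ and $f^{\prime}$ be the corresponding edges of circle $v$.

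\begin{definition}
\label{group}The \emph{group} $\Pi(D)$ of a labeled diagram $D$ has the
generators $g_{k}(e)$, for all $k$ and all edges $e$, and the following
relations for each chord:
\begin{gather*}
g_{k}(e^{\prime})=g_{k}(e)\quad(k\neq v),\qquad
g_{k}(f^{\prime})=g_{k}(f)\quad(k\neq u),\\
\bigl(m_{v+1}(e^{\prime}),m_{u}(f^{\prime})\bigr)
=\sigma^{\varepsilon}\bigl(m_{v+1}(e),m_{u}(f)\bigr).
\end{gather*}
\end{definition}

At this chord a component passes from $e$ to $f^{\prime}$, and a component
passes from $f$ to $e^{\prime}$. With $x=m_{v+1}(e)$ and $y=m_{u}(f)$, define the
\textit{transports} $t(e)$ and $t(f)$ by
\[
\begin{array}{lll}
t(e)=p_{u}(f^{\prime})\,p_{v+1}(e)^{-1}, &
t(f)=p_{v+1}(e^{\prime})\,x\,p_{u}(f)^{-1} & \text{if }\varepsilon=1,\\[4pt]
t(e)=p_{u}(f^{\prime})\,y^{-1}\,p_{v+1}(e)^{-1}, &
t(f)=p_{v+1}(e^{\prime})\,p_{u}(f)^{-1} & \text{if }\varepsilon=-1.
\end{array}
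\]
The relations imply that $m_{1}(f^{\prime})=t(e)m_{1}(e)t(e)^{-1}$ and
$m_{1}(e^{\prime})=t(f)m_{1}(f)t(f)^{-1}$. The transport of a circle with no
chord end is 1.

\begin{definition}
Suppose a component traverses the edges $e_{1},...,e_{r}$ in this order. Let
$\mu=m_{1}(e_{1})$ and $\ell=t(e_{r})\cdots t(e_{1})$. The \emph{peripheral
pair} of the component is $(\mu,\ell\langle\mu\rangle)$, considered up to
simultaneous conjugation in $\Pi(D)$.
\end{definition}

The element $\ell$ commutes with $\mu$, and a different choice of first edge
conjugates the pair. Moreover the coset $\ell\langle\mu\rangle$ is unchanged if
a partial product $t(e_{j})\cdots t(e_{i})$ is multiplied on the right by a
power of $m_{1}(e_{i})$. We will freely cut an edge in two at an additional
point, equating corresponding generators of the two parts and using the
transport 1 at that point. This changes neither the group nor the peripheral
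pairs.

\bigskip

A \textit{peripheral isomorphism} is an isomorphism that takes peripheral pairs
to peripheral pairs according to some bijection of components. When a group is
replaced by its free product with a free group, we keep the same peripheral
pairs, up to conjugation in the larger group. The free group of rank $r$ is
denoted $F_{r}$.

\section{Examples}

Let $\tau_{1}$ denote a virtual crossing of two strands. The closures of
$\sigma_{1}^{3}$ and $\sigma_{1}^{2}\tau_{1}\sigma_{1}\tau_{1}$ differ by one
virtualization. The usual group of the second is generated by $x$ and $y$, and
one of its relations is $xyx^{-1}=x$, so it is cyclic. Now label the two Seifert
circles 1 and 2, with $N=2$. The generator $g_{1}$ is constant along circle 1,
the generator $g_{2}$ is constant along circle 2, and each chord applies $\sigma$
to the pair of products $g_{1}g_{2}$. For both diagrams, therefore,
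\[
\Pi\cong\langle x,y\mid xyx=yxy\rangle\ast F_{2}.
\]

\bigskip

In this example the labels have merely restored the missing arrows. That is not
possible in general. Suppose a circle $b$ is joined by chords to three other
circles. In a third Reidemeister move on a virtual diagram, with middle arc on
$b$, the two outer arcs must be attached to opposite sides of $b$. No fixed
assignment of sides to the three circles accommodates all three pairs. The lists
of generators in Definition \ref{group} avoid this difficulty by giving $b$ a
separate side for every label.

\section{Crossing operators}

An \textit{augmented quandle} \cite{J} over a group $G$ is a left $G$-set $Q$
with a map $\partial:Q\rightarrow G$ such that
\[
\partial(gq)=g\,\partial(q)\,g^{-1}\qquad\text{and}\qquad\partial(q)\,q=q.
\]
We need two examples. One is $Q=G$, with the conjugation action and $\partial$
the identity. The other is a disjoint union of coset spaces
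$G/\langle\mu_{a}\rangle$, with
$\partial(g\langle\mu_{a}\rangle)=g\mu_{a}g^{-1}$.

The formula $\sigma(x,y)=(\partial(x)y,x)$ defines a bijection of $Q^{2}$, which
for $Q=G$ is the map of Section 3. It commutes with the diagonal action of $G$
and preserves the product $\partial(x)\partial(y)$. It also satisfies the braid
relation on $Q^{3}$, as both sides send $(x,y,z)$ to
$(\partial(x)\partial(y)z,\partial(x)y,x)$.

\begin{definition}
A \emph{color} $(c;q)$ consists of \emph{entries} $c_{1},...,c_{N}\in G$ and a
\emph{point} $q\in Q$ with $\partial(q)=c_{1}\cdots c_{N}$. We write $q_{1}=q$
and $q_{k+1}=c_{k}^{-1}q_{k}$.
\end{definition}

As $\partial(q)q=q$ we have $q_{N+1}=q_{1}$, so subscripts may be read modulo
$N$. The element $\partial(q_{k})$ is the cyclic product
$c_{k}c_{k+1}\cdots c_{k-1}$ of all the entries.

\begin{lemma}
\label{solve}Suppose we are given $k$, elements $c_{l}\in G$ for all $l\neq k$,
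and $x\in Q$. There is exactly one color with these entries and $q_{k}=x$, and
there is exactly one with these entries and $q_{k+1}=x$.
\end{lemma}

\begin{proof}
The entry $c_{k}$ occurs once in the cyclic product that must equal
$\partial(x)$, so there is exactly one choice for it. The point must then be
$c_{1}\cdots c_{k-1}x$ in the first case and $c_{1}\cdots c_{k}x$ in the second.
Its image under $\partial$ is $c_{1}\cdots c_{N}$, as required.
\end{proof}

\begin{definition}
Suppose the labels $u<v$ are assigned colors $(c;q)$ and $(d;r)$, respectively.
The \emph{crossing operator} $R_{uv}=R_{vu}$ preserves $c_{l}$ for $l\neq v$,
preserves $d_{l}$ for $l\neq u$, and replaces $(q_{v+1},r_{u})$ with
$\sigma(q_{v+1},r_{u})$. It does not affect colors assigned to other labels.
\end{definition}

By Lemma \ref{solve}, $R_{uv}$ is a well-defined bijection, and its inverse is
obtained by using $\sigma^{-1}$. The new entries are words in the old entries,
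and these words do not depend on $G$ or $Q$. The relations of Definition
\ref{group} say precisely that the lists of generators on $e^{\prime},f^{\prime}$
are obtained from the lists on $e,f$ by applying $R_{uv}^{\varepsilon}$. If the
lists on $e$ and $f$ are given points $q$ and $r$, in an augmented quandle over
$\Pi(D)$, then the resulting points on $f^{\prime}$ and $e^{\prime}$ are $t(e)q$
and $t(f)r$. Thus points travel along components, and are multiplied by the
transports as they go.

\bigskip

The next lemma removes the dependence on the order of the two labels.

\begin{lemma}
\label{turn}Suppose the labels $u\neq v$ are assigned colors $(c;q)$ and $(d;r)$,
respectively. If $u<v$ let $h=c_{v}d_{u}$ and $\kappa=1$. If $u>v$ let
$h=d_{u}c_{v}$ and $\kappa=h^{-1}$. Then $R_{uv}$ preserves $h$, and it applies
$\sigma$ to the pair $(q_{v+1},\kappa r_{u})$.
\end{lemma}

\begin{proof}
Let $x=q_{v+1}$ and $y=r_{u}$. We have $\partial(x)=\alpha c_{v}$ and
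$\partial(y)=d_{u}\omega$, where $\alpha$ and $\omega$ are products of entries
that $R_{uv}$ preserves. If $u<v$ then $R_{uv}$ applies $\sigma$ to $(x,y)$. It
preserves $\partial(x)\partial(y)=\alpha h\omega$, and hence it preserves $h$.

If $u>v$ then $R_{uv}$ applies $\sigma$ to $(U,W)=(r_{u+1},q_{v})$. As
$\partial(y)y=y$ and $\partial(x)x=x$,
\[
U=d_{u}^{-1}y=\omega y,\qquad W=c_{v}x=\alpha^{-1}x,\qquad
\partial(U)=\omega d_{u},\qquad\partial(W)=c_{v}\alpha.
\]
The product $\partial(U)\partial(W)=\omega h\alpha$ is preserved, so $h$ is too.
Use primes for the values after $R_{uv}$ is applied. Then $W^{\prime}=U$ and
$U^{\prime}=\partial(U)W$, so
\begin{align*}
x^{\prime}  &  =\alpha W^{\prime}=\alpha d_{u}^{-1}y=\alpha c_{v}h^{-1}y
=\partial(x)\,(h^{-1}y),\\
h^{-1}y^{\prime}  &  =h^{-1}\omega^{-1}U^{\prime}=h^{-1}d_{u}c_{v}x=x.
\end{align*}
That is, $(x^{\prime},h^{-1}y^{\prime})=\sigma(x,h^{-1}y)$.
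\end{proof}

\begin{proposition}
\label{chain}Let $u_{1},...,u_{n}$ be distinct labels, in any order. Assign a
color $(c^{s};q^{s})$ to each $u_{s}$, and let $R_{s}=R_{u_{s}u_{s+1}}$. There
are words $w_{1},...,w_{n}$ and $b_{1},...,b_{n(N-1)}$ in the entries,
independent of $G$ and $Q$, with the following properties. Write
$z_{s}=w_{s}q^{s}$.

(a) $R_{s}$ applies $\sigma$ to $(z_{s},z_{s+1})$, and it preserves every other
$z_{j}$ and every $b_{j}$.

(b) The map that sends the $n$ colors to $(z_{1},...,z_{n};b_{1},...,b_{n(N-1)})$
is a bijection onto $Q^{n}\times G^{n(N-1)}$.
\end{proposition}

\begin{proof}
If $n=1$ take $w_{1}=1$, let the $b_{j}$ be $c_{2}^{1},...,c_{N}^{1}$, and use
Lemma \ref{solve}.

Suppose $n\geq2$. The only entries that $R_{s}$ can change are
$c_{u_{s+1}}^{s}$ and $c_{u_{s}}^{s+1}$. Because $u_{s-1}\neq u_{s+1}$, these
are $2(n-1)$ different entries as $s$ varies. Call the remaining entries
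\textit{passive}. Let $h_{s}$ and $\kappa_{s}$ be given by Lemma \ref{turn} with
$(u,v)=(u_{s},u_{s+1})$. They are preserved by $R_{s}$, and they involve no entry
changed by any other $R_{j}$. So all the operators preserve the passive entries,
the $h_{s}$ and the $\kappa_{s}$.

Let
\[
x_{s}=q_{u_{s+1}+1}^{s}\quad(s<n),\qquad y_{s}=q_{u_{s-1}}^{s}\quad(s>1),\qquad
y_{1}=x_{1}.
\]
For $1<s<n$ let $S_{s}$ be the product of the entries $c_{k}^{s}$ as $k$ runs
upward, modulo $N$, through the subscripts strictly after $u_{s+1}$ and strictly
before $u_{s-1}$. These entries are passive. Let $S_{1}=1$. The identity
$q_{k}=c_{k}q_{k+1}$ gives $x_{s}=S_{s}y_{s}$ for all $s<n$. Define
\[
\gamma_{1}=1,\qquad\gamma_{s+1}=\gamma_{s}S_{s}^{-1}\kappa_{s},\qquad
z_{s}=\gamma_{s}y_{s}.
\]
Then $z_{s}=w_{s}q^{s}$ for a word $w_{s}$ in the entries, and every $\gamma_{s}$
is preserved by every operator. We have
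\[
(z_{s},z_{s+1})=\gamma_{s}S_{s}^{-1}\cdot(x_{s},\kappa_{s}y_{s+1}),
\]
so Lemma \ref{turn} shows that $R_{s}$ applies $\sigma$ to this pair. It
preserves the other $z_{j}$ because it preserves the other colors. Let the
$b_{j}$ be the passive entries together with $h_{1},...,h_{n-2}$. Their number
is $nN-2(n-1)+(n-2)=n(N-1)$, and (a) follows.

For (b), prescribe arbitrary values of the $z_{s}$ and $b_{j}$. These determine
$S_{s}$ and $\gamma_{s}$ for $s<n$. We solve for the colors in order. By Lemma
\ref{solve} there is exactly one first color with the prescribed passive entries
and $x_{1}=z_{1}$. If $1<s<n$ then $h_{s-1}$ and the $(s-1)^{st}$ color determine
$c_{u_{s-1}}^{s}$. All entries of the $s^{th}$ color other than
$c_{u_{s+1}}^{s}$ are now known, and there is exactly one color with these
entries and $x_{s}=S_{s}\gamma_{s}^{-1}z_{s}$.

The last color must satisfy $\kappa_{n-1}y_{n}=S_{n-1}\gamma_{n-1}^{-1}z_{n}$.
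The left-hand side is
\[
q_{u_{n-1}}^{n}\quad\text{if }u_{n-1}<u_{n},\qquad\text{and}\qquad
(c_{u_{n}}^{n-1})^{-1}q_{u_{n-1}+1}^{n}\quad\text{if }u_{n-1}>u_{n}.
\]
All entries of the last color except $c_{u_{n-1}}^{n}$ are passive, so in either
case Lemma \ref{solve} gives exactly one solution.
\end{proof}

\begin{corollary}
\label{braid}If $a$, $b$ and $d$ are distinct labels then
$R_{ab}R_{bd}R_{ab}=R_{bd}R_{ab}R_{bd}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{chain} to the sequence $a,b,d$, and use the braid
relation for $\sigma$ on $Q^{3}$.
\end{proof}

\section{Markov moves and the group}

When a Markov move is applied to a labeled diagram, the surviving circles keep
their labels and a new circle receives any unused label.

\begin{proposition}
\label{twothree}If the labeled diagrams $D$ and $D^{\prime}$ are related by an
$\Omega.2$ or $\Omega.3$ move then there is a peripheral isomorphism
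$\Pi(D)\cong\Pi(D^{\prime})$.
\end{proposition}

\begin{proof}
Cut the edges at the ends of the two or three intervals involved in the move. In
either diagram we may eliminate the generators inside the intervals, working
through the chords in order. What remains of the relations inside the intervals
is the statement that the outgoing lists of generators are obtained from the
incoming lists by applying a certain composite of crossing operators. The
composites for $D$ and $D^{\prime}$ are equal: this is clear for $\Omega.2$, and
it is Corollary \ref{braid} for $\Omega.3$. Taking $G=Q$ to be free, we see that
the two presentations are the same. Let $\Pi$ be the group they define.

Now let $G=\Pi$, and let $Q$ be the disjoint union of the spaces
$\Pi/\langle m_{1}(e)\rangle$, one for each incoming edge $e$. Give the list on
$e$ the point $\langle m_{1}(e)\rangle$ in its own coset space. Let $T$ and
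$T^{\prime}$ be the products of the transports along the strand that enters at
$e$, in $D$ and $D^{\prime}$. The point that emerges at the end of this strand is
$T\langle m_{1}(e)\rangle$ in one diagram and
$T^{\prime}\langle m_{1}(e)\rangle$ in the other. The two composites are equal
on colors, so these cosets are equal. Hence the peripheral pairs agree.
\end{proof}

\begin{proposition}
\label{one}If $D^{\prime}$ is obtained from $D$ by an $\Omega.1$ move that
adjoins a circle, then there is a peripheral isomorphism
$\Pi(D^{\prime})\cong\Pi(D)\ast F_{N-1}$.
\end{proposition}

\begin{proof}
Let $a$ be the label of the old circle met by the new chord. The new circle has
only one edge, which both ends and begins at the chord. Hence the relation
$(x^{\prime},y^{\prime})=\sigma^{\varepsilon}(x,y)$ at this chord has
$x^{\prime}=x$ or $y^{\prime}=y$, according to whether the new label is smaller
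or larger than $a$. In all four cases the relation is equivalent to
$x=y=x^{\prime}=y^{\prime}$. Consequently the lists on circle $a$ before and
after the chord are equal, and the only further relation is $x=y$. This relation
eliminates the generator $g_{a}$ of the new circle and leaves its other $N-1$
generators free.

Let $e$ be the edge of circle $a$ that ends at the new chord. Give its list the
point $\langle m_{1}(e)\rangle$ of $\Pi(D^{\prime})/\langle m_{1}(e)\rangle$.
Since $x=y$, we can give the list on the new circle a point for which the two
arguments of $\sigma^{\varepsilon}$ are equal. As $\sigma(q,q)=(q,q)$, the
crossing operator then changes neither point. So the point on $e$ is carried
onto the new circle, and then back onto circle $a$, and it returns to its
original value. The product of the two new transports therefore lies in
$\langle m_{1}(e)\rangle$, and the peripheral pairs agree.
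\end{proof}

\section{Applying the group to closed braids}

For an oriented classical link $L$ let $\pi(L)=\pi_{1}(\mathbb{S}^{3}-L)$. We
recall Artin's presentation \cite[Chapter 2]{Bi}, which is the Wirtinger
presentation of a closed braid. Place generators $z_{1},...,z_{n}$ at the start
of $\beta$, and at each letter $\sigma_{s}^{\varepsilon}$ apply
$\sigma^{\varepsilon}$ in positions $s$ and $s+1$. Equating the final list with
the initial one gives $\pi(\hat{\beta})$, and the $z_{s}$ are meridians. At each
crossing the underpassing meridian is conjugated by the overpassing meridian or
its inverse. The product of these conjugating elements around a component, with
later factors on the left, lies in $\lambda\langle\mu\rangle$, where $\mu$ is the
initial meridian and $\lambda$ is the associated preferred longitude. (We orient
meridians and longitudes, by one rule for all oriented links, so that these
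statements hold.) The pairs $(\mu,\lambda\langle\mu\rangle)$ are the peripheral
pairs of $\pi(\hat{\beta})$.

\begin{proposition}
\label{closed}If $\beta$ is a classical braid word on $n$ strands then for every
labeling of $D_{\beta}$ there is a peripheral isomorphism
\[
\Pi(D_{\beta})\cong\pi(\hat{\beta})\ast F_{n(N-1)}.
\]
\end{proposition}

\begin{proof}
Let $u_{s}$ be the label of the $s^{th}$ circle. Cut the circles at the start of
$\beta$, and let $e_{1},...,e_{n}$ be the edges that begin there. Then
$\Pi=\Pi(D_{\beta})$ is generated by the $nN$ elements $g_{k}(e_{s})$. The
relations say that these lists are unchanged by the composite of the operators
$R_{s}^{\pm1}$ specified by $\beta$.

Use Proposition \ref{chain} with $Q=G$. As part (b) holds for every group $G$,
the words $\zeta_{s}=w_{s}m_{1}(e_{s})w_{s}^{-1}$ and the words $b_{j}$ form a
basis of the free group on the $g_{k}(e_{s})$. By part (a), in this basis the
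relations place no condition on the $b_{j}$, and they are Artin's relations on
$\zeta_{1},...,\zeta_{n}$. This gives the isomorphism.

To compare peripheral pairs, use Proposition \ref{chain} again, with $G=\Pi$ and
$Q$ the disjoint union of the spaces $\Pi/\langle m_{1}(e_{s})\rangle$. Give
$e_{s}$ the point $q^{s}=\langle m_{1}(e_{s})\rangle$. Suppose the strand of
$\beta$ that starts in position $s$ ends in position $s^{\prime}$. Let $T_{s}$ be
the product of its transports, and let $W_{s}$ be the product of its conjugating
elements in Artin's presentation. At the end of $\beta$ the entries have returned
to their initial values, so the words $w_{j}$ have too. The point in position
$s^{\prime}$ is $T_{s}q^{s}$, so the coordinate $z_{s^{\prime}}$ is
$w_{s^{\prime}}T_{s}q^{s}$. By part (a) this coordinate is also $W_{s}w_{s}q^{s}$.
Hence
\[
w_{s^{\prime}}T_{s}w_{s}^{-1}\in W_{s}\langle\zeta_{s}\rangle.
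\]
Since $W_{s}\zeta_{s}W_{s}^{-1}=\zeta_{s^{\prime}}$, we may multiply these
formulas around a component. We find that $w_{s}$ conjugates the peripheral pair
of $\Pi$ based at $e_{s}$ to the peripheral pair of $\pi(\hat{\beta})$ based at
$\zeta_{s}$.
\end{proof}

\bigskip

We use the following standard consequence of Waldhausen's theorem \cite{W}; see
\cite[Section 6.1]{Kw}. \textit{Two non-split oriented links are isotopic if
there is an isomorphism of their groups which, for some bijection of components,
takes the meridian and preferred longitude of each component to a simultaneous
conjugate of the meridian and preferred longitude of the corresponding
component.}

\begin{lemma}
\label{free}Let $L$ and $L^{\prime}$ be oriented classical links. If there is a
peripheral isomorphism $\varphi:\pi(L)\ast F_{r}\rightarrow\pi(L^{\prime})\ast
F_{r^{\prime}}$ then $L$ and $L^{\prime}$ are isotopic.
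\end{lemma}

\begin{proof}
Index corresponding components by the same letter $a$. For each $a$ there are an
element $g_{a}$ and an integer $k_{a}$ with
\[
\varphi(\mu_{a})=g_{a}\mu_{a}^{\prime}g_{a}^{-1},\qquad
\varphi(\lambda_{a})=g_{a}\lambda_{a}^{\prime}(\mu_{a}^{\prime})^{k_{a}}g_{a}^{-1}.
\]
In the abelianized groups the meridians are linearly independent, and a
preferred longitude is a combination of the meridians of the other components.
Hence $k_{a}=0$.

Write each link as a split union of non-split sublinks, its \textit{pieces}. The
link group is the free product of the groups of the pieces, and we may choose
each meridian and longitude in the factor belonging to its piece. If a piece is
not an unknot then its exterior is irreducible and has incompressible boundary.
Its group is then freely indecomposable and not cyclic, and its longitudes are
nontrivial \cite[Chapters 4 and 7]{H}. Thus a component is a split unknot if and
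only if its longitude is trivial, and the split unknots of $L$ and $L^{\prime}$
correspond.

Let $P$ be one of the other pieces of $L$. By the Kurosh subgroup theorem
\cite{LS}, $\varphi(\pi(P))$ lies in a conjugate of $\pi(P^{\prime})$ for some
piece $P^{\prime}$ of $L^{\prime}$ that is not an unknot. The same argument
applies to $\varphi^{-1}$. In a free product, factors $A$ and $B$ satisfy
$A\cap gBg^{-1}\neq1$ only if $A=B$ and $g\in A$. It follows that
$P\mapsto P^{\prime}$ is a bijection between the remaining pieces, and that after
composing $\varphi$ with a conjugation we have
$\varphi(\pi(P))=\pi(P^{\prime})$. The same fact, applied to
$\varphi(\mu_{a})=g_{a}\mu_{a}^{\prime}g_{a}^{-1}$, shows that $a$ is a component
of $P$ exactly when it is a component of $P^{\prime}$, and that in this case
$g_{a}\in\pi(P^{\prime})$. Waldhausen's theorem now tells us that $P$ and
$P^{\prime}$ are isotopic. A split union is determined by its pieces, so $L$ and
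$L^{\prime}$ are isotopic.
\end{proof}

\section{The virtualization conjecture}

\begin{theorem}
\label{main}Let $\beta$ and $\beta^{\prime}$ be classical braid words. Then
$\hat{\beta}$ and $\hat{\beta}^{\prime}$ are isotopic as oriented links if and
only if $D_{\beta}$ and $D_{\beta^{\prime}}$ are related by a finite sequence of
Markov moves on proper abstract diagrams.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{easy}. For the other, choose $N$ large enough
to give different labels to the circles of $D_{\beta}$ and all the circles
adjoined during the sequence. Propositions \ref{twothree} and \ref{one} provide a
peripheral isomorphism
$\Pi(D_{\beta})\ast F_{r}\cong\Pi(D_{\beta^{\prime}})\ast F_{r^{\prime}}$ for some
$r$ and $r^{\prime}$. Proposition \ref{closed} applies to both diagrams, whatever
the order of their labels, and Lemma \ref{free} completes the proof.
\end{proof}

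\bigskip

The theorem can be applied directly to virtual braids. The virtual braid group
on $n$ strands \cite{Ka} is generated by the $\sigma_{s}$, which satisfy the
braid relations, and the virtual crossings $\tau_{s}$, which satisfy the
relations of adjacent transpositions. The remaining relations are
$\sigma_{s}\tau_{j}=\tau_{j}\sigma_{s}$ for $\left\vert s-j\right\vert >1$, and
$\sigma_{s}\tau_{s+1}\tau_{s}=\tau_{s+1}\tau_{s}\sigma_{s+1}$.

\begin{corollary}
\label{virtual}Two classical braids have isotopic closures if and only if they
are related, through virtual braids, by the following operations and their
inverses.

(a) The defining relations of the virtual braid groups.

(b) Virtualization, which replaces a letter $\sigma_{s}^{\pm1}$ with
$\tau_{s}\sigma_{s}^{\pm1}\tau_{s}$.

(c) Conjugation by an arbitrary virtual braid.

(d) Real stabilization, which replaces a virtual braid $\xi$ on $n$ strands with
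$\xi\sigma_{n}^{\pm1}$ on $n+1$ strands.
\end{corollary}

\begin{proof}
Markov's theorem gives one direction. For the other, let $\nu(\xi)$ be the
permutation obtained from a virtual braid word $\xi$ by deleting every
$\sigma_{s}^{\pm1}$ and reading $\tau_{s}$ as a transposition. The condition
$\nu(\xi)=1$ holds for classical words, and it is preserved by (a)--(d) and their
inverses. When it holds, every Seifert circle of the closure of $\xi$ goes around
the axis once. At each level of $\xi$, different positions then belong to
different circles.

Consequently all the abstract diagrams in the sequence are proper. Cancellation
of $\sigma_{s}^{\varepsilon}\sigma_{s}^{-\varepsilon}$ is an $\Omega.2$ move, the
relation $\sigma_{s}\sigma_{s+1}\sigma_{s}=\sigma_{s+1}\sigma_{s}\sigma_{s+1}$ is
an $\Omega.3$ move, and (d) is an $\Omega.1$ move. The other defining relations,
virtualizations and cyclic permutations do not change the abstract diagram. A
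conjugation is a composite of cyclic permutations and insertions of cancelling
pairs. So Theorem \ref{main} applies.
\end{proof}

\bigskip

Kamada's Markov theorem for virtual links \cite{Ka} uses two further kinds of
moves, virtual stabilization and virtual exchange. To prove the virtualization
conjecture one would have to add both to the list in Corollary \ref{virtual}. The
following observation shows that Theorem \ref{main} does not already cover all
Reidemeister moves.

\begin{proposition}
There is a classical link diagram whose abstract diagram is not related by Markov
moves to any $D_{\beta}$.
\end{proposition}

\begin{proof}
Given a component of a labeled diagram and labels $u\neq v$, count its jumps from
circle $u$ to circle $v$, and subtract its jumps from $v$ to $u$. Markov moves
preserve these integers. Indeed, on each side of an $\Omega.1$ or $\Omega.2$ move
a strand either makes no jump, or jumps and then jumps back. On each side of an
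$\Omega.3$ move one strand follows $I\rightarrow J\rightarrow K$, one follows
$K\rightarrow J\rightarrow I$, and the third jumps and then jumps back.

In $D_{\beta}$ all these integers are 0, because each component traces a closed
walk in a path. The standard diagram of the $(2,4)$ torus link with oppositely
directed strands has four Seifert circles, joined in a ring by four chords. Each
component goes once around the ring, so some of its integers are $\pm1$.
\end{proof}

\bigskip

The group $\Pi(D)$ depends on the Seifert circles, and a second Reidemeister move
on oppositely directed arcs cuts and rejoins them. We do not know a replacement
for $\Pi(D)$ that is invariant under this move as well and still determines
classical links.

\begin{thebibliography}{99}

\bibitem{AF}B. Audoux and T. Fiedler, A Jones polynomial for braid-like isotopies
of oriented links and its categorification, \textit{Algebr. Geom. Topol.}
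\textbf{5} (2005), 1535--1553.

\bibitem{BB}V. G. Bardakov and P. Bellingeri, Combinatorial properties of virtual
braids, \textit{Topology Appl.} \textbf{156} (2009), 1071--1082.

\bibitem{Bi}J. S. Birman, \textit{Braids, Links, and Mapping Class Groups}, Ann.
of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem{CL}S. V. Chmutov and S. K. Lando, Mutant knots and intersection graphs,
\textit{Algebr. Geom. Topol.} \textbf{7} (2007), 1579--1598.

\bibitem{CV}S. Chmutov and J. Voltz, Thistlethwaite's theorem for virtual links,
arXiv:0704.1310.

\bibitem{Ch}M. W. Chrisman, On the Goussarov-Polyak-Viro finite-type invariants
and the virtualization move, arXiv:1001.2247.

\bibitem{FKM}R. Fenn, L. H. Kauffman and V. O. Manturov, Virtual knot theory --
unsolved problems, \textit{Fund. Math.} \textbf{188} (2005), 293--323.

\bibitem{GPV}M. Goussarov, M. Polyak and O. Viro, Finite-type invariants of
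classical and virtual knots, \textit{Topology} \textbf{39} (2000), 1045--1068.

\bibitem{H}J. Hempel, \textit{3-Manifolds}, Ann. of Math. Studies 86, Princeton
Univ. Press, 1976.

\bibitem{IM}D. P. Ilyutko and V. O. Manturov, Introduction to graph-link theory,
arXiv:0810.5522.

\bibitem{J}D. Joyce, A classifying invariant of knots, the knot quandle,
\textit{J. Pure Appl. Algebra} \textbf{23} (1982), 37--65.

\bibitem{Ka}S. Kamada, Braid presentation of virtual knots and welded knots,
\textit{Osaka J. Math.} \textbf{44} (2007), 441--458.

\bibitem{Kv}L. H. Kauffman, Virtual knot theory, \textit{European J. Combin.}
\textbf{20} (1999), 663--690.

\bibitem{Kw}A. Kawauchi, \textit{A Survey of Knot Theory}, Birkh\"{a}user, 1996.

\bibitem{Ku}G. Kuperberg, What is a virtual link?, \textit{Algebr. Geom. Topol.}
\textbf{3} (2003), 587--591.

\bibitem{LV}V. Lebed and L. Vendramin, Homology of left non-degenerate
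set-theoretic solutions to the Yang-Baxter equation, \textit{Adv. Math.}
\textbf{304} (2017), 1219--1261.

\bibitem{LS}R. C. Lyndon and P. E. Schupp, \textit{Combinatorial Group Theory},
Springer, 1977.

\bibitem{Ma}V. O. Manturov, Khovanov homology for virtual knots with arbitrary
coefficients, \textit{Izv. Math.} \textbf{71} (2007), 967--999.

\bibitem{PV}B. Perron and J. P. Vannier, Groupe de monodromie
g\'{e}om\'{e}trique des singularit\'{e}s simples, \textit{Math. Ann.}
\textbf{306} (1996), 231--245.

\bibitem{Se}V. Sergiescu, Graphes planaires et pr\'{e}sentations des groupes de
tresses, \textit{Math. Z.} \textbf{214} (1993), 477--490.

\bibitem{T}L. Traldi, A bracket polynomial for graphs. II. Links, Euler circuits
and marked graphs, arXiv:0901.1451.

\bibitem{TZ}L. Traldi and L. Zulli, A bracket polynomial for graphs,
arXiv:0808.3392.

\bibitem{W}F. Waldhausen, On irreducible 3-manifolds which are sufficiently
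large, \textit{Ann. of Math.} \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
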